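\documentclass{amsart}

\usepackage{amsmath,amssymb}

\title[Boundary Representations beyond Local $2$-Transitivity]
{Representations on the Boundary of Rooted Trees beyond Local $2$-Transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bbN}{\mathbb{N}}
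\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\triv}{\mathbf{1}}

\begin{document}

\begin{abstract}
Kionke decomposed the representation of a group on the locally constant functions on the boundary of a rooted tree, assuming that the action is locally $2$-transitive. We extend his theorem to all spherically transitive actions. The irreducible constituents are induced from the stabilisers of canonical blocks of vertices, and no smaller blocks will do. We also treat fields of arbitrary characteristic.

For self-replicating weakly branch groups of prime degree the whole decomposition is determined by a single level. For self-similar groups of prime degree $p$ we bound the blocks sharply in terms of the Hausdorff dimension; in particular, dimension greater than $p^{-2}$ forces a Gelfand pair. Finally, we find the complete decomposition for every GGS-group of degree $m\geq 3$.
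\end{abstract}

\maketitle

\section{Introduction}

This article concerns a group $G$ of automorphisms of a spherically symmetric rooted tree $\calT$. We write $L_n$ for the $n$-th level and $D(v)\subseteq L_{n+1}$ for the set of descendants of $v\in L_n$, and we assume that $G$ is transitive on every level. For a field $F$, the locally constant $F$-valued functions on the boundary $\partial\calT$ form a representation $\rho_{\partial,F}$ of $G$. One would like to read off its irreducible constituents from the action on the tree. In particular, one would like to know when $\rho_{\partial,\bbC}$ is multiplicity-free. This means that the closure $\overline{G}$ and the stabiliser $P_\xi\leq\overline{G}$ of a boundary point form a \emph{Gelfand pair}.

Bartholdi and Grigorchuk \cite{BG} studied these questions for several fractal groups. Bekka, de la Harpe and Grigorchuk settled them for distance transitive actions in the appendix of \cite{BH}. The most general result known to us is due to Kionke \cite{Ki}. He calls the action \emph{locally $2$-transitive} if $\St_G(u)\cap\St_G(v)$ is transitive on $D(u)\times D(v)$ whenever $u\neq v$ lie in the same level. For such actions, and in non-modular characteristic, he proves that the non-trivial constituents of the modules $F[D(v)]$ induce irreducibly from $\St_G(v)$ to $G$, and that they give the decomposition of $\rho_{\partial,F}$ into distinct constituents \cite[Thm.~1]{Ki}. He deduces a local-global principle for Gelfand pairs \cite[Thm.~2]{Ki} and suggests that such a principle may hold under a weaker assumption \cite[Rem.~4]{Ki}.

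Here we drop the assumption. Call two distinct vertices $u,v\in L_n$ \emph{coupled} if $\St_G(u)\cap\St_G(v)$ is intransitive on $D(u)\times D(v)$. The classes of the equivalence relation generated by coupling are the \emph{clusters}. They are blocks for the action of $G$ on $L_n$. A block is \emph{saturated} if it is a union of clusters.

For a block $B\subseteq L_n$ put $D(B)=\bigcup_{v\in B}D(v)$. Let $\theta_B$ be the representation of the setwise stabiliser $\St_G(B)$ on $F[D(B)]$, and let $\theta_B^0$ be the subrepresentation of functions with sum zero on each $D(v)$. We write $\Irr_F^0(B)$ for the set of irreducible constituents of $\theta^0_B$ and $m(\pi,\theta)$ for the multiplicity of $\pi$ in $\theta$.

\begin{theorem}\label{thm:main}
Let $G$ act spherically transitively on $\calT$. Assume that the characteristic of $F$ does not divide the order of the group induced by $G$ on any level. For every $n\in\bbN_0$ let $B_n\subseteq L_n$ be a saturated block, for instance a cluster.
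\begin{enumerate}
\item For each $n$ the representations $I_n(\pi)=\Ind_{\St_G(B_n)}^G(\pi)$ with $\pi\in\Irr^0_F(B_n)$ are irreducible and pairwise non-isomorphic, and
\[
\rho_{\partial,F}\cong\triv_F\oplus\bigoplus_{n\in\bbN_0}\ \bigoplus_{\pi\in\Irr_F^0(B_n)}m(\pi,\theta^0_{B_n})\,I_n(\pi).
\]
\item The multiplicity of $I_n(\pi)$ in $F[L_{n+1}]$ is $m(\pi,\theta_{B_n})$. In particular, $I_n(\pi)$ already occurs in $F[L_n]$ if and only if $\pi$ occurs in $F[B_n]$.
\item Conversely, let $F$ be algebraically closed and let $B\subseteq L_n$ be any block. If $\Ind_{\St_G(B)}^G(\pi)$ is irreducible and has multiplicity $m(\pi,\theta_B)$ in $F[L_{n+1}]$ for every $\pi\in\Irr_F^0(B)$, then $B$ is saturated.
\end{enumerate}
\end{theorem}

Kionke's theorem is the case in which all clusters are points. By (3), its conclusion over $\bbC$ is in fact equivalent to local $2$-transitivity. The local-global principle now holds for every spherically transitive group.

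\begin{theorem}[Local-global principle]\label{thm:local-global}
In the situation of Theorem~\ref{thm:main}, the supremum of the multiplicities in $\rho_{\partial,F}$ equals the supremum of the multiplicities in the representations $\theta_{B_n}$. In particular, if $G$ is closed and $u_n\in D(B_n)$, then $(G,P_\xi)$ is a Gelfand pair if and only if $(\St_G(B_n),\St_G(u_n))$ is a Gelfand pair for all $n$.
\end{theorem}

In Section~\ref{sec:modular} we treat the remaining characteristics. There irreducibility can fail, and indecomposability takes its place.

If a cluster is a whole level, as happens for regular actions, then Theorem~\ref{thm:main} gives no information on that level; by (3) this is unavoidable. Most of our work therefore goes into showing that clusters are small. The \emph{depth} of $G$ is the least $d\geq1$ such that coupled vertices always have distance less than $2d$. Depth one is local $2$-transitivity. In the next three theorems the tree is regular; the standard terminology is recalled in Section~\ref{sec:notation}.

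\begin{theorem}\label{thm:replicating}
A self-replicating group $G$ has finite depth if and only if $\bbC[L_n]$ has $O(n)$ irreducible constituents, counted with multiplicity. This is the case if
\begin{enumerate}
\item[(a)] $\overline{G}$ is a branch group, or
\item[(b)] $G$ is primitive on $L_1$ and the rigid stabiliser in $\overline{G}$ of a vertex of the second level is non-trivial.
\end{enumerate}
If $G$ has depth at most $d$, then $(\overline{G},P_\xi)$ is a Gelfand pair if and only if $\bbC[L_d]$ is multiplicity-free.
\end{theorem}

Condition (b) covers all self-replicating weakly branch groups of prime degree. In prime degree there is also a sharp quantitative statement, which needs only self-similarity. Let $\calG_H$ denote the iterated wreath product of a permutation group $H$.

\begin{theorem}\label{thm:hausdorff}
Let $p$ be a prime and let $H\leq\Sym(p)$ be transitive. Let $G\leq\calG_H$ be self-similar and spherically transitive, and assume that $\overline{G}$ has Hausdorff dimension $\delta>0$ in $\calG_H$. Then the depth of $G$ is at most
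\[
\max\bigl(1,\,2\lfloor\log_p(1/\delta)\rfloor\bigr).
\]
If $\delta>p^{-1}$, then $G$ is locally $2$-transitive. If $\delta>p^{-2}$, then $(\overline{G},P_\xi)$ is a Gelfand pair.

The bound is attained for each $\delta=p^{-k}$ with $k\in\bbN_0$. For cyclic $H$ there is a group with $\delta=p^{-2}$ which does not give a Gelfand pair.
\end{theorem}

Fari\~na-Asategui proved that closed self-similar spherically transitive groups of positive dimension are weakly branch \cite[Thm.~C]{FA2}. We do not use this result; our bound comes from a numerical semigroup attached to the action.

Section~\ref{sec:GGS} is devoted to GGS-groups on the $m$-regular tree. Such a group is given by a vector $(e_z)_{z\in\bbZ/m\bbZ}$ with $e_0=0$ whose entries generate $\bbZ/m\bbZ$. For a divisor $r>1$ of $m$, let $\ell_r$ be the least period of this vector modulo $r$, and put
\[
\Lambda_r=\{\kappa\in(\bbZ/r\bbZ)^\times\mid\text{there is $t$ with } e_{z+t}\equiv\kappa e_z \bmod r\text{ for all }z\}.
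\]
This is a subgroup of $(\bbZ/r\bbZ)^\times$. We write $\phi$ for Euler's function.

\begin{theorem}\label{thm:GGS}
Let $m\geq3$. Every GGS-group $G$ on the $m$-regular tree has depth at most $2$. The distinct irreducible constituents of $\rho_{\partial,\bbC}$ are $m$ linear characters, each of multiplicity one, and, for every $n\in\bbN_0$ and every divisor $r>1$ of $m$, exactly
\[
\frac{\phi(r)\,m}{\ell_r\,|\Lambda_r|}
\]
representations of dimension $\ell_r m^n$, each of multiplicity $|\Lambda_r|$.

Thus $(\overline{G},P_\xi)$ is a Gelfand pair if and only if all $\Lambda_r$ are trivial. The action is locally $2$-transitive if and only if $\ell_p=m$ and $\Lambda_p=1$ for all primes $p\mid m$.
\end{theorem}

Kionke \cite[Thm.~4]{Ki} obtained the criterion for local $2$-transitivity when $m$ is a prime power, excluding the \emph{centered} vectors: those for $m=2^k$ whose only odd entry is $e_{m/2}$. He suggested that centered vectors might never give locally $2$-transitive groups \cite[Rem.~4]{Ki}. By Theorem~\ref{thm:GGS} they always do, unless $m=2$. The theorem also produces a torsion GGS-group which does not give a Gelfand pair; see Example~\ref{ex:GGS}.

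\subsection{Applications to zeta functions}
Following Kionke and Klopsch \cite{KK}, one attaches to a complex representation $\rho$ the series $\zeta_\rho(s)=\sum_\pi m(\pi,\rho)\dim(\pi)^{-s}$. Let $\zeta_\partial$ and $\zeta_n$ be the series of $\rho_{\partial,\bbC}$ and of $\bbC[L_n]$. For a self-replicating group of depth at most $d$ on the $m$-regular tree we obtain
\begin{equation}\label{eq:zeta}
\zeta_\partial(s)=\zeta_{d-1}(s)+\frac{\zeta_d(s)-\zeta_{d-1}(s)}{1-m^{-s}} .
\end{equation}
A similar formula holds for all groups in Theorem~\ref{thm:hausdorff} and all regular branch groups; see Corollary~\ref{cor:zeta}. For GGS-groups, Theorem~\ref{thm:GGS} gives
\[
\zeta_\partial(s)=m+\frac{m}{1-m^{-s}}\sum_{1<r\mid m}\phi(r)\,\ell_r^{-1-s}.
\]

\section{Preliminaries on induced representations}

We record two standard facts. In the first, $F$ is an arbitrary field.

\begin{lemma}\label{lem:KS}
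Let $S\leq H$ be a subgroup of finite index and let $U$ be a finite dimensional $F$-representation of $S$. Consider $E_0=\End_S(U)$ as a subalgebra of $E=\End_H(\Ind_S^HU)$. Assume that $E=E_0\oplus J$ for an ideal $J$ with $J^2=0$. Then indecomposable summands of $U$ induce to indecomposable representations, and non-isomorphic summands remain non-isomorphic.
\end{lemma}

\begin{proof}
An indecomposable summand is the image of an idempotent $e\in E_0$ for which $eE_0e$ is local. The induced representation has endomorphism algebra $eEe=eE_0e\oplus eJe$, which is local because $eJe$ is a nilpotent ideal. If $eU$ and $fU$ induce to isomorphic representations, there are $x\in fEe$ and $y\in eEf$ with $yx=e$ and $xy=f$. The images of $x$ and $y$ in $E/J\cong E_0$ show that $eU\cong fU$.
\end{proof}

The second is a case of Clifford theory; see \cite[(6.11), (6.17), (11.22)]{Is}.

\begin{lemma}\label{lem:Clifford}
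Let $N$ be a normal subgroup of a finite group $H$ with $H/N$ cyclic of order $m$. Let $\psi$ be a complex linear character of $N$ with exactly $\ell$ conjugates under $H$. Then $\Ind_N^H\psi$ is a sum of $m/\ell$ distinct irreducible representations of dimension $\ell$. Conjugate characters induce isomorphic representations, and non-conjugate characters induce representations without common constituent.
\end{lemma}

\section{Clusters in rooted trees}

\subsection{Notation}\label{sec:notation}
We mostly follow \cite{Ki}. Let $X_1,X_2,\dots$ be finite sets of sizes $m_i\geq2$. The tree $\calT$ has levels $L_n=X_1\times\dots\times X_n$, root $\varepsilon$ and boundary $\partial\calT=\prod_iX_i$. We write vertices as words, and $D^j(v)$ is the set of vertices lying $j$ levels below $v$. The \emph{label} $g_{(v)}$ of an automorphism $g$ is defined by $g(vx)=g(v)g_{(v)}(x)$.

For $G\leq\Aut(\calT)$ let $G(n)$ be the pointwise stabiliser of $L_n$. The rigid stabiliser $\rist_G(v)$ consists of the elements that move only vertices below $v$. A spherically transitive group is \emph{weakly branch} if all rigid stabilisers are non-trivial, and \emph{branch} if $\prod_{v\in L_n}\rist_G(v)$ has finite index for all $n$; see \cite{BGS}.

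Suppose that $X_i=X$ for all $i$, so that $\calT$ is regular of degree $m=|X|$. The \emph{section} $g|_v$ is defined by $g(vu)=g(v)g|_v(u)$. The group $G$ is \emph{self-similar} if it contains all sections of its elements. Then $\varphi_v(g)=g|_v$ defines a homomorphism $\St_G(v)\to G$. If moreover $G$ is transitive on $L_1$ and $\varphi_x$ is onto for $x\in L_1$, then $G$ is \emph{self-replicating}. In this case $G$ is spherically transitive and all $\varphi_v$ are onto. A self-similar spherically transitive group $G$ is \emph{regular branch} if it has a subgroup $K$ of finite index such that, for each vertex $w$, the copy of $K$ acting below $w$ lies in $G$.

For $H\leq\Sym(X)$ let $\calG_H$ be the group of automorphisms with all labels in $H$. By \cite{BS}, the Hausdorff dimension of the closure of $G\leq\calG_H$ is
\[
\delta=\liminf_{n\to\infty}\frac{\log|G:G(n)|}{\log|\calG_H:\calG_H(n)|}.
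\]

\subsection{Clusters and depth: Definition and examples}
From now on $G$ is spherically transitive. Coupling is a $G$-invariant relation which depends only on the finite groups $G/G(n)$. Hence $G$ and $\overline{G}$ have the same clusters. A block $B$ is saturated exactly if vertices in different translates of $B$ are never coupled. The depth is at most $d$ exactly if all blocks $D^{d-1}(w)$ are saturated.

Our usual way to see that $u$ and $v$ are not coupled is to find a subgroup of $G$ which acts transitively on $D(u)$ and trivially on $D(v)$, and a second one with the roles reversed.

\begin{definition}
The clusters of $G$ \emph{shrink} if, for every vertex $w$, the block $D^j(w)$ is saturated for all large $j$.
\end{definition}

Groups of finite depth have this property, and so do branch groups.

\begin{lemma}\label{lem:branch}
The clusters of a branch group shrink. A regular branch group has finite depth.
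\end{lemma}

\begin{proof}
Let $K\leq G$ have finite index. The number of $K$-orbits on $L_n$ is non-decreasing and at most $|G:K|$, so it is constant for $n\geq N$, say. For $u\in L_n$ with $n\geq N$ the set $D(u)$ then lies in one $K$-orbit. Thus $K\cap\St_G(u)$ is transitive on $D(u)$.

For a branch group take $K=\prod_{w\in L_k}\rist_G(w)$. If $u$ lies below $w\in L_k$ and has level at least $N$, then $\rist_G(w)\cap\St_G(u)$ is transitive on $D(u)$. So vertices of such a level with different ancestors in $L_k$ are not coupled. For a regular branch group take $K$ as in the definition. If $x\neq y$ are letters and $u,v\in L_n$ with $n\geq N$, then the copies of $K$ below $wx$ and $wy$ show that $wxu$ and $wyv$ are not coupled.
\end{proof}

\begin{example}\label{ex:semigroup}
Let $H\leq\Sym(X)$ be transitive and let $\Gamma\subseteq\bbN=\{1,2,\dots\}$ be closed under addition. Let $G_\Gamma$ consist of those $g\in\calG_H$ whose label at $x_1\cdots x_n$ depends, for each $n$, only on the letters $x_{n+1-\gamma}$ with $\gamma\in\Gamma$, $\gamma\leq n$. This is an infinite generalised wreath product in the sense of \cite{BPRS}.

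The formula $(gh)_{(v)}=g_{(hv)}h_{(v)}$ and $\Gamma+\Gamma\subseteq\Gamma$ show that $G_\Gamma$ is closed under products. Being compact, it is a group. It is self-similar. It is self-replicating, because for $g\in G_\Gamma$ it contains the element which fixes $L_1$ and has all first-level sections equal to $g$.

If two vertices of $L_n$ agree in all positions $n+1-\gamma$, then every element has equal labels at them, so they are coupled. Otherwise $G_\Gamma(n)$ induces $H\times H$ on their descendants. So coupled vertices at distance $2h$ exist exactly if $h\notin\Gamma$. If $\bbN\setminus\Gamma$ has $k$ elements, $1\leq k<\infty$, then the depth is $1+\max(\bbN\setminus\Gamma)$, and counting labels gives the Hausdorff dimension $m^{-k}$. For $\Gamma=\bbN\setminus\{1,3,\dots,2k-1\}$ the depth is $2k$. For $\Gamma=\bbN$ we get $\calG_H$, of depth one.
\end{example}

\begin{example}\label{ex:Heisenberg}
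Let $X=\bbF_p$ and $d\geq3$. The maps
\[
(x_1,\dots,x_d)\mapsto(x_1+\alpha_1,\ \dots,\ x_{d-1}+\alpha_{d-1},\ x_d+\alpha_d+\alpha_2x_1),\qquad\alpha_i\in\bbF_p,
\]
form a non-abelian regular permutation group $Q$ on $L_d$. Let $G$ be the group of automorphisms all of whose sections act on $L_d$ as elements of $Q$. It is a self-similar group of finite type in the sense of \cite{Gr}, and its labels lie in the cyclic group $H$ of translations of $\bbF_p$.

The sections of an element of $Q$ at the first level are translations of $\bbF_p^{d-1}$, and every translation extends to an element of $Q$ in exactly $p$ ways. So elements of $G$ can be built level by level without obstruction. Hence $G$ induces $Q$ on $L_d$, and for $n\geq d-1$ the labellings of $L_n$ induced by $G(n)$ are precisely those which are constant on each set $D^{d-1}(w)$. It follows that $G$ is spherically transitive, of depth at most $d$, and of dimension $p^{1-d}$ in $\calG_H$.

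Each $\St_G(w)$ acts on $D^{d-1}(w)$ as a transitive abelian group, so $\bbC[D^{d-1}(w)]$ is multiplicity-free. But $\bbC[L_d]$ is the regular representation of $Q$, so $(G,P_\xi)$ is not a Gelfand pair.
\end{example}

\subsection{Decomposing the boundary representation}
We regard $V_n=F[L_n]$ as the space of functions on $\partial\calT$ which depend only on the first $n$ letters. Then $\rho_{\partial,F}$ is the union of the $V_n$. Let $W_n\subseteq V_{n+1}$ consist of the functions on $L_{n+1}$ with sum zero on every $D(v)$. The translates of a block $B\subseteq L_n$ partition $L_n$, so
\[
V_{n+1}\cong\Ind_{\St_G(B)}^G(\theta_B),\qquad W_n\cong\Ind_{\St_G(B)}^G(\theta_B^0).
\]
If $m_{n+1}\neq0$ in $F$, then $V_{n+1}=V_n\oplus W_n$ and $\theta_B=F[B]\oplus\theta_B^0$.

The next proposition is a sharpened form of the intertwining argument in \cite{Ki}.

\begin{proposition}\label{prop:hom}
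Let $B\subseteq L_n$ be a block and let $F$ be any field in which $m_{n+1}\neq0$. The injective map
\[
\Hom_{\St_G(B)}(\theta_B,\theta_B^0)\longrightarrow\Hom_G(V_{n+1},W_n)
\]
given by induction is bijective if and only if $B$ is saturated.
\end{proposition}

\begin{proof}
The target is the space of $G$-invariant matrices $K\colon L_{n+1}\times L_{n+1}\to F$ such that
\begin{equation}\label{eq:sum}
\sum_{y\in D(v)}K(y,x)=0\qquad\text{for all }v\in L_n,\ x\in L_{n+1}.
\end{equation}
The image consists of those $K$ which vanish on $D(v)\times D(u)$ whenever $u$ and $v$ lie in different translates of $B$. If $B$ is saturated, then such $u,v$ are not coupled. So any $K$ is constant on $D(v)\times D(u)$, and \eqref{eq:sum} forces the constant to be zero.

If $B$ is not saturated, choose coupled vertices $u,v$ in different translates. There is a $G$-orbit on $L_{n+1}\times L_{n+1}$ whose indicator function $K_0$ is not constant on $D(v)\times D(u)$. Transposing if necessary, we may assume that $K_0(\cdot,x)$ is not constant on $D(v)$ for some $x\in D(u)$. Subtract from each entry $K_0(y,x')$ its average as $y$ runs through the descendants of its predecessor. The resulting matrix is invariant, satisfies \eqref{eq:sum}, and does not vanish on $D(v)\times D(u)$.
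\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the assumption on $F$, all $m_i$ are non-zero in $F$ and all representations involved are semisimple. We have $\rho_{\partial,F}=\triv_F\oplus\bigoplus_nW_n$, and inducing a decomposition of $\theta^0_{B_n}$ gives the formula in (1).

The bijection in Proposition~\ref{prop:hom} respects direct sum decompositions. Hence
\[
\Hom_{\St_G(B_n)}(U,\pi)\cong\Hom_G\bigl(\Ind_{\St_G(B_n)}^GU,\,I_n(\pi)\bigr)
\]
for all summands $U$ of $\theta_{B_n}$ and all $\pi\in\Irr^0_F(B_n)$. For $U=\pi$ this shows that $\End_G(I_n(\pi))\cong\End_{\St_G(B_n)}(\pi)$ is a division algebra, so $I_n(\pi)$ is irreducible. Taking for $U$ another element of $\Irr_F^0(B_n)$ completes (1). Taking $U=\theta_{B_n}$ and $U=F[B_n]$ gives (2).

Under the hypothesis of (3), Schur's lemma shows that both spaces in Proposition~\ref{prop:hom} have dimension $\sum_\pi m(\pi,\theta_B)\,m(\pi,\theta_B^0)$. So $B$ is saturated.
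\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local-global}]
If $\theta_{B_n}$ contains $\mu$ copies of an irreducible $\pi$, then $V_{n+1}$ contains $\mu$ copies of the representation induced from $\pi$. So some multiplicity in $\rho_{\partial,F}$ is at least $\mu$.

Conversely, the trivial representation occurs once in $\rho_{\partial,F}$. Let $\tau$ be a non-trivial constituent of some $V_N$, and let $n<N$ be maximal such that $\tau$ occurs in $W_n$. Then $\tau\cong I_n(\pi)$ for some $\pi$, and $m(\tau,V_N)=m(\tau,V_{n+1})=m(\pi,\theta_{B_n})$. This proves the first assertion. The second follows because $\St_G(B_n)$ acts transitively on $D(B_n)$ with point stabiliser $\St_G(u_n)$.
\end{proof}

\begin{corollary}\label{cor:depth}
Let $G$ have depth at most $d$. Then $(\overline{G},P_\xi)$ is a Gelfand pair if and only if the representation of $\St_G(w)$ on $\bbC[D^d(w)]$ is multiplicity-free for every vertex $w$.
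\end{corollary}

\begin{proof}
For $n\geq d-1$ take $B_n=D^{d-1}(w)$ with $w\in L_{n-d+1}$. For $n<d-1$ take $B_n=L_n$; then $\theta_{B_n}$ is contained in $\bbC[D^d(\varepsilon)]$.
\end{proof}

Examples~\ref{ex:Heisenberg} and~\ref{ex:GGS} show that $D^d(w)$ cannot be replaced by $D^{d-1}(w)$ for any $d\geq2$.

\subsection{Fields of arbitrary characteristic}\label{sec:modular}
Induction need not preserve irreducibility in modular characteristic, even if the action is locally $2$-transitive and all $m_i$ are invertible.

\begin{example}
Let $L_1$ be the set of lines and $L_2$ the set of non-zero vectors in $\bbF_3^2$, and put $m_i=2$ for $i\geq3$. Let $G$ consist of all automorphisms which act on $L_2$ through $\GL_2(\bbF_3)$. Diagonal matrices show that vertices of $L_1$ are not coupled, and $G(n)$ shows the same for $L_n$ with $n\geq2$. Over $F=\bbF_3$ the representation $W_1$ is induced from a one-dimensional representation. It consists of the odd functions on $L_2$, and the linear forms are a proper subrepresentation.
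\end{example}

What survives is a decomposition into indecomposable summands. The two cases below cover all positive characteristics for groups of finite depth, in particular for locally $2$-transitive groups, and for branch groups.

\begin{theorem}\label{thm:modular}
Let $G$ be spherically transitive, let $F$ have characteristic $q>0$, and let $B_n\subseteq L_n$ be saturated blocks.
\begin{enumerate}
\item Suppose that $q$ divides only finitely many $m_i$. Let $N\geq0$ be minimal with $q\nmid m_i$ for all $i>N$. Then
\[
\rho_{\partial,F}\cong V_N\oplus\bigoplus_{n\geq N}\Ind_{\St_G(B_n)}^G(\theta^0_{B_n}),
\]
where $V_0=\triv_F$ and $V_N\cong\Ind_{\St_G(B_{N-1})}^G(\theta_{B_{N-1}})$ if $N\geq1$. The indecomposable summands of each of these local representations induce to indecomposable representations of $G$, and non-isomorphic ones remain non-isomorphic.
\item Suppose that $q$ divides infinitely many $m_i$ and that the clusters shrink. Then $\End_G(\rho_{\partial,F})=F$, so $\rho_{\partial,F}$ is indecomposable.
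\end{enumerate}
\end{theorem}

\begin{proof}
(1) The splitting follows from $V_{n+1}=V_n\oplus W_n$ for $n\geq N$. For these $n$, Proposition~\ref{prop:hom} gives $\End_G(W_n)=\End_{\St_G(B_n)}(\theta^0_{B_n})$, and Lemma~\ref{lem:KS} applies with $J=0$.

Now let $N\geq1$ and $B=B_{N-1}$. Let $J$ be the space of invariant matrices on $L_N\times L_N$ which vanish on $D(gB)\times D(gB)$ for all $g\in G$. Then $\End_G(V_N)=E_0\oplus J$ with $E_0=\End_{\St_G(B)}(\theta_B)$, and $J$ is stable under multiplication by $E_0$ on both sides. As $B$ is saturated, the elements of $J$ are constant on all sets $D(v)\times D(u)$. So every entry of a product of two of them is a multiple of $m_N$, which is zero in $F$. Hence $J^2=0$, and Lemma~\ref{lem:KS} applies again.

(2) Every locally constant function is fixed by a level stabiliser of $\Aut(\calT)$. So an endomorphism $\Phi$ commutes with $\overline{G}$, and we may assume that $G$ is closed. Fix $\xi\in\partial\calT$ and denote its vertices by $\xi_j\in L_j$. For a vertex $u$ let $\mu(u)=(\Phi f_u)(\xi)$, where $f_u$ is the indicator function of the set of rays through $u$. Then $\mu$ is $P_\xi$-invariant and $\mu(u)=\sum_{u'\in D(u)}\mu(u')$.

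Let $w$ be a vertex not on $\xi$. Choose $n$ beyond the level of $w$ such that $q\mid m_{n+1}$ and such that no $\xi_j$ with $j\geq n$ is coupled to a vertex below $w$. Let $\eta,\eta'$ be rays through the same vertex $u\in L_n$ below $w$. By induction on $j\geq n$ there is $g_j\in G$ mapping $(\xi_j,\eta_j)$ to $(\xi_j,\eta'_j)$: take $g_n=1$, and obtain $g_{j+1}$ by correcting $g_j$ with an element of $\St_G(\xi_j)\cap\St_G(\eta_j')$. A limit point of the $g_j$ lies in $P_\xi$ and maps $\eta$ to $\eta'$. So $\mu$ is constant on $D(u)$, whence $\mu(u)=0$. Summing over $u$ gives $\mu(w)=0$.

It follows that $(\Phi f)(\xi)=\mu(\varepsilon)f(\xi)$ for all $f$. The factor $\mu(\varepsilon)$ does not depend on $\xi$, since $\Phi f_\varepsilon$ is $G$-invariant.
\end{proof}

\section{The depth of self-similar groups}

In this section $\calT$ is regular of degree $m$ and $F=\bbC$.

\subsection{Self-replicating groups}
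Let $G$ be self-replicating. The map $\varphi_w$ sends $\St_G(wu)\cap\St_G(wv)$ onto $\St_G(u)\cap\St_G(v)$. Therefore
\begin{equation}\label{eq:shift}
wu\text{ and }wv\text{ are coupled}\iff u\text{ and }v\text{ are coupled}.
\end{equation}
In particular, $G$ has finite depth if and only if the blocks $xL_n$ with $x\in X$ are saturated for all large $n$. Also, for $w\in L_k$ we have
\begin{equation}\label{eq:induce}
W_{n+k}\cong\Ind_{\St_G(w)}^G(W_n\circ\varphi_w).
\end{equation}

For a normal subgroup $N$ of $G$ put $\sigma(N)=\varphi_x(N\cap\St_G(x))$, where $x\in X$. This subgroup is normal in $G$ because $\varphi_x$ is onto. It is independent of $x$, since $(kgk^{-1})|_{kx}=k|_x\,g|_x\,(k|_x)^{-1}$ for $g\in\St_G(x)$ and $k\in G$. By induction,
\begin{equation}\label{eq:sigma}
\sigma^n(N)=\varphi_v(N\cap\St_G(v))\qquad\text{for every }v\in L_n .
\end{equation}

\begin{proposition}\label{prop:semigroup}
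Let $G$ be self-replicating and primitive on $L_1$. If $\rist_G(xy)\neq1$ for some $xy\in L_2$, then $G$ has finite depth.
\end{proposition}

\begin{proof}
As above, $R=\varphi_x(\rist_G(x))$ is normal in $G$ and independent of $x$. Put
\[
\Gamma=\{h\in\bbN\mid\sigma^{h-1}(R)\text{ acts non-trivially on }L_1\}.
\]
For $h\in\Gamma$, primitivity implies that $\sigma^{h-1}(R)$ is transitive on $L_1$. By \eqref{eq:sigma}, the group $\rist_G(z)\cap\St_G(u)$ is then transitive on $D(u)$ for every $u\in L_h$ with first letter $z$. So vertices of $L_h$ with different first letters are not coupled. By \eqref{eq:shift}, no two vertices at distance $2h$ are coupled. It remains to show that $\Gamma$ is cofinite.

We first use a classical commutator trick. Let $N$ be normal in $G$, and suppose that $g\in N$ moves $z\in L_1$. For $r\in\rist_G(z)$ the element $r\cdot gr^{-1}g^{-1}$ lies in $N$, and its second factor lies in $\rist_G(gz)$. So it fixes $z$ and has section $r|_z$. This shows that $R\leq\sigma(N)$. Hence $R\leq\sigma^h(R)$ for $h\in\Gamma$, and so $\sigma^{h'-1}(R)\leq\sigma^{h+h'-1}(R)$ for all $h'\in\bbN$. Thus $\Gamma$ is closed under addition.

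Now take $1\neq g\in\rist_G(xy)$. It fixes some vertex $xyv$ at which its label is non-trivial; say $v\in L_{h-1}$. Since $g|_x\in\rist_G(y)$, both $g|_x$ and $g|_{xy}$ lie in $R$. The first shows that $h+1\in\Gamma$, and the second shows that $h\in\Gamma$. So $\Gamma$ contains every positive integer that is at least $h(h-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:replicating}]
By compactness $\overline{G}$ is self-replicating, and it has the same depth as $G$. So (a) suffices by Lemma~\ref{lem:branch} and \eqref{eq:shift}, and (b) suffices by Proposition~\ref{prop:semigroup}. The last assertion follows from Corollary~\ref{cor:depth}, as all $\varphi_w$ are onto.

Let $c_n$ be the number of irreducible constituents of $W_n$, counted with multiplicity. If the depth is at most $d$, then Theorem~\ref{thm:main} and \eqref{eq:induce} give $c_n=c_{d-1}$ for $n\geq d-1$. So $V_n$ has $O(n)$ constituents.

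Conversely, suppose that $c_0+\dots+c_{n-1}=O(n)$. By \eqref{eq:induce} the sequence $c_n$ is non-decreasing, so it has a constant value $c$ for $n\geq N$, say. For $n>N$ the $c$ constituents of $W_N$ must then induce irreducibly in \eqref{eq:induce}. Thus every constituent of $W_n$ has dimension at least $m^{n-N}$ and cannot occur in $V_{n-N-1}$. Consequently
\[
h_n:=\dim\Hom_G(V_{n+1},W_n)=\sum_{j=n-N-1}^n\dim\Hom_G(W_j,W_n)\leq(N+2)c^2 .
\]
For the block $B=xL_n\subseteq L_{n+1}$ we have $\dim\Hom_{\St_G(B)}(\theta_B,\theta_B^0)=h_n$, because $\varphi_x$ is onto. By Proposition~\ref{prop:hom} we get $h_n\leq h_{n+1}$, with equality only if $xL_n$ is saturated. The sequence $h_n$ is bounded, so equality holds for all large $n$.
\end{proof}

\begin{remark}
The hypotheses of Proposition~\ref{prop:semigroup} cannot be omitted. Each of the following groups has infinite depth.
\begin{enumerate}
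\item The group $G_{2\bbN}$ of Example~\ref{ex:semigroup}, with $H$ primitive. It is self-replicating, and the rigid stabilisers of the first level are non-trivial.
\item For $X=\bbF_2^2$, the group of automorphisms whose labels are translations by vectors whose first coordinate depends only on the level. It is self-replicating and weakly branch, but any two vertices of a level are coupled. It has dimension $1/2$ in the iterated wreath product of $\bbF_2^2$, so Theorem~\ref{thm:hausdorff} does not extend to degree $4$ either.
\item On the binary tree, the group of automorphisms whose labels on $L_n$ depend only on the first $\lfloor n/2\rfloor$ letters. It is self-similar and branch; compare \cite{FA1}.
\end{enumerate}
\end{remark}

\subsection{Depth and Hausdorff dimension}
We repeatedly use that a transitive group of prime degree is primitive, so that its normal subgroups are trivial or transitive.

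\begin{proof}[Proof of Theorem~\ref{thm:hausdorff}]
Define $\delta_n$ by $|G(n):G(n+1)|=|H|^{\delta_np^n}$. Taking sections embeds $G(n+1)/G(n+2)$ into $(G(n)/G(n+1))^p$. So $\delta_n$ is non-increasing, as is well known (see \cite[\S3]{FA1}). Since $\delta$ is the lower limit of the averages $\sum_{j<n}\delta_jp^j/\sum_{j<n}p^j$, we have $\delta_n\geq\delta>0$ for all $n$. In particular $G(n)\neq G(n+1)$. Hence $G(n)$ is transitive on $D(u)$ for every $u\in L_n$, and by induction it is transitive on every $D^j(u)$.

\smallskip
\emph{Step 1: Small saturated blocks.}
For $u\in L_n$ let $K_u$ be the kernel of the action of $G(n)$ on $D(u)$. Write $u\approx v$ if $K_u=K_v$. This is a $G$-invariant equivalence relation on $L_n$. The groups $K_u$ are conjugate in $G$, so they have the same index in $G(n)$. Hence, if $u\not\approx v$, the normal subgroup $K_u$ of $G(n)$ is not contained in $K_v$. We conclude that
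\begin{equation}\label{eq:kernel}
u\not\approx v\ \Longrightarrow\ K_u\text{ is transitive on }D(v).
\end{equation}
By symmetry, coupled vertices are equivalent. The intersection of the $K_u$ is $G(n+1)$, and each has index at most $|H|$ in $G(n)$. So there are at least $\delta_np^n$ classes, and each class has at most $1/\delta$ elements.

\smallskip
\emph{Step 2: The shape of a class.}
Let $B\subseteq L_n$ be a class, and let $B^j\subseteq L_{n-j}$ be the set of ancestors of its elements. Then $B^j$ is a block. Indeed, if $gB^j$ meets $B^j$, there is $g'\in G(n-j)$ such that $g'gB$ meets $B$. Then $g'gB=B$ and $gB^j=g'gB^j=B^j$.

For $1\leq j\leq n$ and $w\in B^j$, the set $B^{j-1}\cap D(w)$ is therefore a block for $\St_G(w)$, and it has $1$ or $p$ elements. This number does not depend on $w$, because $\St_G(B)$ is transitive on $B$. Let $S_n$ be the set of $j$ for which it equals $p$. Equivalently, $j\in S_n$ if $L_n$ contains equivalent vertices at distance $2j$. We obtain $p^{|S_n|}=|B|\leq1/\delta$.

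An element $g\in G(n+1)$ lies in $K_{xu}$ exactly if $g|_x\in K_u$. So $u\approx v$ implies $xu\approx xv$, and $S_n\subseteq S_{n+1}$. Hence $S=\bigcup_nS_n$ has at most $\lfloor\log_p(1/\delta)\rfloor$ elements.

\smallskip
\emph{Step 3: The set $\bbN\setminus S$ is closed under addition.}
Let $h\in S$ and $1\leq j<h$ with $j\notin S$. We show that $h-j\in S$. Choose two vertices at distance $2h$ in a class $B\subseteq L_n$, and let $u,v\in B^j$ be their ancestors. These have distance $2(h-j)$. The group $K_u$ fixes a point of the block $B^{j-1}$, so it preserves this block. It also fixes $v$. As $j\notin S_n$, it fixes the unique point of $B^{j-1}\cap D(v)$. Now \eqref{eq:kernel} gives $u\approx v$, as required.

\smallskip
\emph{Step 4: Conclusion.}
If $S$ is empty, the depth is one. Otherwise put $h=\max S$. For each $j$ with $1\leq j<h$, one of $j$ and $h-j$ lies in $S$. So $|S|-1\geq(h-1)/2$. By Step 1 the depth is at most $h+1\leq2|S|$, which proves the bound.

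If $\delta>p^{-1}$ the bound is $1$, and if $\delta>p^{-2}$ it is at most $2$. A transitive group of degree $p^2$ contains a transitive abelian subgroup (see the proof of \cite[Cor.~1]{Ki}), so its complex permutation representation is multiplicity-free. Hence Corollary~\ref{cor:depth} yields a Gelfand pair. The sharpness statements are Example~\ref{ex:semigroup} and the case $d=3$ of Example~\ref{ex:Heisenberg}.
\end{proof}

\subsection{Rationality of zeta functions}

\begin{corollary}\label{cor:zeta}
Let $G$ be self-similar and spherically transitive of depth at most $d$. Then $\zeta_\partial(s)=A(s)+Z(s)/(1-m^{-s})$ for finite Dirichlet series $A$ and $Z$. If $G$ is self-replicating, then \eqref{eq:zeta} holds.
\end{corollary}

\begin{proof}
Fix $x\in X$ and put $G_k=\varphi_{x^k}(\St_G(x^k))$. Self-similarity gives $G_{k+1}\leq G_k$, so the group induced by $G_k$ on $L_d$ is independent of $k$ for large $k$. By Theorem~\ref{thm:main}, the contribution of $W_{k+d-1}$ to $\zeta_\partial$ is $m^{-ks}$ times the zeta function of the restriction of $W_{d-1}$ to $G_k$. Now sum the geometric series. If $G$ is self-replicating, then $G_k=G$ for all $k$.
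\end{proof}

\section{Boundary representations of GGS-groups}\label{sec:GGS}

Let $X=\bbZ/m\bbZ$, and let $(e_z)_{z\in X}$ be a vector with $e_0=0$ whose entries generate $\bbZ/m\bbZ$. Let $a$ be the automorphism which adds $1$ to the first letter. Let $b$ be the automorphism which fixes $L_1$ and has the sections
\[
s_0=b,\qquad s_z=a^{e_z}\quad(z\neq0)
\]
at the vertices $z\in X$. The \emph{GGS-group} of the vector is $G=\langle a,b\rangle$. Note that $a^m=b^m=1$.

The conjugates $b_j=a^jba^{-j}$ satisfy $b_j|_x=s_{x-j}$. They generate $G(1)$, which is the stabiliser of each $x\in L_1$. As the $s_z$ generate $G$, the group is self-replicating. Let $\lambda\colon G\to\bbZ/m\bbZ$ be the homomorphism given by the action on $L_1$. Then $\lambda(s_z)=e_z$ for all $z$, including $z=0$.

\subsection{The depth of GGS-groups}
The computations with sections below are of the kind used in \cite{DFG,Ki}. We only follow two subtrees at a time, which lets us treat all vectors. Call a normal subgroup $N$ of $G$ \emph{full} if $[G,G]\leq N$ and $\lambda(N)=\bbZ/m\bbZ$.

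\begin{lemma}\label{lem:central}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}
\item If $a^j\neq1$ is central modulo $N$, then $[G,G]\leq\sigma(N)$ and $e_{x-j}-e_x\in\lambda(\sigma(N))$ for all $x$.
\item If $b^i$ is central modulo $N$, then $i\in\lambda(\sigma(N))$.
\item If $[G,G]\leq N$, then $\sigma^n(N)$ is full for all $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $b_jb^{-1}\in N$, so $s_{x-j}s_x^{-1}\in\sigma(N)$ for all $x$. For $x=0$ this says that $b$ is a power of $a$ modulo $\sigma(N)$, so $G/\sigma(N)$ is cyclic. Applying $\lambda$ gives the other claim. In (2) we have $b_j^ib^{-i}\in N$ for all $j$, and the section at $0$ shows that $ie_{-j}\in\lambda(\sigma(N))$. These elements generate the same subgroup as $i$. Part (3) follows from (1) and (2) by induction.
\end{proof}

For $0\neq t\in X$ put $N_t=\{g|_0\mid g\in G(1),\ g|_t=1\}$. This is a normal subgroup of $G$. Conjugating by powers of $a$, we see that
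\begin{equation}\label{eq:Nt}
N_{y-x}=\{g|_x\mid g\in G(1),\ g|_y=1\}\qquad\text{for all }x\neq y.
\end{equation}

\begin{lemma}\label{lem:full}
If $m\geq3$, then $\sigma(N_t)$ is full for every $t\neq0$.
\end{lemma}

\begin{proof}
The group $\{(g|_0,g|_t)\mid g\in G(1)\}$ projects onto both factors of $G\times G$. By Goursat's lemma and \eqref{eq:Nt}, it defines an isomorphism
\[
\tau\colon G/N_t\to G/N_{-t},\qquad\tau(s_z)=s_{z+t}\quad(z\in X).
\]
Let $C_t\leq\bbZ/m\bbZ$ be generated by the $e_z$ with $z\neq-t$. For $z\neq-t$ both $\tau(s_z)$ and $\tau(b)$ are powers of $a$, so $s_z$ commutes with $b$ modulo $N_t$. Hence $a^j$ is central modulo $N_t$ for all $j\in C_t$. Likewise, $a^i$ is central modulo $N_{-t}$ for $i\in C_{-t}$. Since $\tau(b^i)=a^{ie_t}$, it follows that $b^i$ is central modulo $N_t$ for all $i\in C_{-t}$.

\smallskip
\emph{Case 1}: $C_t\neq0$.
Choose $0\neq j\in C_t$. By Lemma~\ref{lem:central}, the group $\sigma(N_t)$ contains $[G,G]$, and $\lambda(\sigma(N_t))$ contains $C_{-t}$ and $e_{t-j}-e_t$. Now $C_{-t}$ contains every entry other than $e_t$, including $e_{t-j}$. So $\lambda(\sigma(N_t))$ contains all entries.

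\smallskip
\emph{Case 2}: $C_t=0$ and $t\neq-t$.
Here $e_{-t}$ generates $\bbZ/m\bbZ$ and lies in $C_{-t}$. So $b$ is central modulo $N_t$. Hence $[G,G]\leq N_t$, and Lemma~\ref{lem:central}(3) applies.

\smallskip
\emph{Case 3}: $C_t=0$ and $t=-t$.
Now $m\geq4$ is even, $t=m/2$, the entry $c=e_t$ is a unit, and $s_z=1$ for $z\notin\{0,t\}$. The automorphism $\tau$ of $G/N_t$ interchanges $b$ and $a^c$. As $c\notin\{0,t\}$, the elements $b$ and $a^cba^{-c}$ have disjoint supports and commute. Applying $\tau$, we find that $a^c$ commutes with $ba^cb^{-1}$ modulo $N_t$. Since $a$ is a power of $a^c$, we get
\[
a\,(bab^{-1})\,a^{-1}(ba^{-1}b^{-1})=b_1b_2^{-1}b_1b_0^{-1}\in N_t .
\]
The section of this element at $x$ is $s_{x-1}s_{x-2}^{-1}s_{x-1}s_x^{-1}$. At $x=0$ it equals $s_{-2}^{-1}b^{-1}$, and $s_{-2}$ is a power of $a$. So $G/\sigma(N_t)$ is cyclic. At $x=t$ it equals $s_{t-2}^{-1}a^{-c}$, which $\lambda$ maps to the unit $-c$.
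\end{proof}

\subsection{The irreducible constituents}

\begin{proof}[Proof of Theorem~\ref{thm:GGS}]
Let $x\neq y$ be letters and let $u,v\in L_n$ with $n\geq1$. By Lemmas~\ref{lem:central} and~\ref{lem:full}, the group $\sigma^n(N_{y-x})$ is transitive on $L_1$. By \eqref{eq:sigma} and \eqref{eq:Nt}, some subgroup of $G$ acts transitively on $D(xu)$ and trivially below $y$. By symmetry, $xu$ and $yv$ are not coupled. So the depth is at most $2$, by \eqref{eq:shift}.

Next, $V_1$ is the regular representation of $\bbZ/m\bbZ$, and
\[
W_1\cong\bigoplus_{\chi\neq1}\Ind_{G(1)}^G(\psi_\chi),\qquad\psi_\chi(g)=\chi(\lambda(g|_0)),
\]
where $\chi$ runs through the non-trivial characters of $\bbZ/m\bbZ$. On the generators of $G(1)$ we have $\psi_\chi(b_{-z})=\chi(e_z)$. The conjugates of $\psi_\chi$ are given by $b_{-z}\mapsto\chi(e_{z+t})$ with $t\in X$.

Let $\chi$ have order $r$. Then $\psi_\chi$ has $\ell_r$ conjugates. If $\psi_{\chi'}$ is one of them, then $\chi'$ has the same image as $\chi$, so $\chi'=\chi^\kappa$ for a unit $\kappa$ modulo $r$. Moreover, $\psi_{\chi^\kappa}$ is conjugate to $\psi_\chi$ exactly if $\kappa\in\Lambda_r$. We apply Lemma~\ref{lem:Clifford} to $G/G(2)$. It shows that the $\phi(r)$ characters of order $r$ contribute $\phi(r)m/(\ell_r|\Lambda_r|)$ distinct constituents, each of dimension $\ell_r$ and multiplicity $|\Lambda_r|$. Different $r$ contribute different constituents. None of these occurs in $V_1$, since $G(1)$ acts non-trivially on each.

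Now apply Theorem~\ref{thm:main} to the saturated block $D(w)$ with $w\in L_n$. By \eqref{eq:induce}, the constituents of $W_{n+1}$ correspond bijectively to those of $W_1$, with the same multiplicities and with dimensions multiplied by $m^n$. By part (2) of that theorem, none of them occurs in $V_{n+1}$. This proves the decomposition and the criterion for Gelfand pairs.

Finally, the action is locally $2$-transitive exactly if no two vertices $x\neq x+t$ of $L_1$ are coupled. This means that, for each $t\neq0$, the pairs $(e_z,e_{z+t})$ generate $(\bbZ/m\bbZ)^2$. Equivalently, the vector $(e_z)_z$ and its shift by $t$ are linearly independent modulo each prime $p\mid m$. Both are non-zero modulo $p$, so this holds for all $t\neq0$ if and only if $\ell_p=m$ and $\Lambda_p=1$.
\end{proof}

\begin{remark}
Every $\kappa\in\Lambda_r$ satisfies $\kappa^m=1$. So for $m=p^k$ the group $\Lambda_p$ is trivial, and local $2$-transitivity is equivalent to $\ell_p=m$. Centered vectors satisfy this condition. The restriction $m\geq3$ is necessary: for $m=2$ one gets the infinite dihedral group, which is not locally $2$-transitive \cite[Ex.~2]{Ki}.
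\end{remark}

\begin{example}\label{ex:GGS}
Let $m=4$. The vector $(e_1,e_2,e_3)=(1,0,1)$ defines the second Grigorchuk group. Here $\ell_2=\ell_4=2$ and $\Lambda_2$, $\Lambda_4$ are trivial. So the action is not locally $2$-transitive, but it gives a Gelfand pair, and $\zeta_\partial(s)=4+6\cdot2^{-s}/(1-4^{-s})$.

For $(e_1,e_2,e_3)=(1,0,3)$ we have $e_{z+2}=-e_z$, so $\ell_4=4$ and $\Lambda_4=\{\pm1\}$. For every $n\geq1$ there is a constituent of dimension $4^n$ and multiplicity $2$. Since $e_1+e_2+e_3$ is even and $e_2=0$, this is a torsion branch group, by results of Vovkivsky \cite{Vo} (see \cite[\S1]{DFG}). Each $\St_G(v)$ acts on $D(v)$ as a cyclic group, and yet $(\overline{G},P_\xi)$ is not a Gelfand pair.
\end{example}

\end{document}
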